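\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\oF}{\mathsf{F}}
\newcommand{\oT}{\mathsf{T}}
\newcommand{\oW}{\mathsf{W}}
\newcommand{\oZ}{\mathsf{Z}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}

\begin{document}

\title{Braess's paradox and the monotonicity property for congestion games with arbitrary strategy sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nonatomic congestion games with several commodities, in which a strategy may be any set of resources. We ask which systems of strategies are immune to Braess's paradox for all cost functions, and which ones have equilibrium loads that grow with the demands. The answer was known for networks in which all routes are allowed. Beyond networks, sufficient conditions were known, involving matroids or series-parallel compositions. We settle the general case: the two properties are equivalent, and they hold precisely when none of four explicit structures, each with at most four resources, occurs as a minor. Two of these structures come from the classical examples of Braess and of Fisk, and the other two appear to be new. It follows that immunity can be decided in polynomial time from the list of strategies, and that it only depends on pairs of commodities. When it fails, we construct a paradox with affine costs in which at most four strategies are used.
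\end{abstract}

\maketitle

\section{Introduction}

In a congestion game, a user selects a set of resources, for instance the arcs of a route, and pays on each of them a cost that grows with its load. When the users are nonatomic and share the same cost functions, an equilibrium exists and its costs are unique~\cite{Wa52,Be56}. It is tempting to believe that this equilibrium reacts to the data in the obvious way: cheaper resources should not make anybody pay more, and additional users should not reduce the load of a resource. Both beliefs are wrong. The first failure is the paradox of Braess~\cite{Br68}. The second one underlies the paradoxes described by Fisk~\cite{Fi79}; see also Dafermos and Nagurney~\cite{DN84}.

Detecting Braess's paradox in a network with given cost functions is NP-hard~\cite{Ro06}, and much work has been devoted to conditions that exclude it for all cost functions at once. Milchtaich~\cite{Mi06} proved that an undirected two-terminal network is immune if and only if it is series-parallel. Chen, Diao, and Hu~\cite{CDH16} treated directed networks and several origin-destination pairs, and recognition algorithms are given in~\cite{CGS19,FGS26}. These results need every path to be an available route. For arbitrary strategy sets, two works stand out. Fujishige, Goemans, Harks, Peis, and Zenklusen~\cite{FGHPZ17} proved immunity when the strategies of each commodity are the bases of a matroid. They also showed that, up to dominated strategies, no other families are immune \emph{for all ways of overlapping the commodities}. This does not decide whether a given structure is immune: series-parallel networks are immune and are usually not matroids. Cominetti, Dose, and Scarsini~\cite{CDS24} proved that the loads grow with the demands when the strategies are singletons, and that this property survives series and parallel compositions. As far as we know, no necessary and sufficient condition was known for either property.

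The present paper gives such a condition. The two properties turn out to be equivalent, and to be characterized by four excluded minors.

The method comes from the work of Meunier and Pradeau~\cite{MP14} on a different question, the uniqueness of equilibrium on rings with user-specific costs. To compare two equilibria, they only use the fact that the cost of an arc moves in the same direction as its flow, so that the question becomes one about signs. Conversely, they realize a forbidden sign pattern with affine costs that are steep on a few chosen arcs, and at strict equilibria, so that the counterexample extends to every network having it as a minor. We follow both steps, with equilibria of two different games in place of two equilibria of the same game. Describing signs by vectors of minimal support is classical as well~\cite{Du65,Ro69,Mu16}. The new ingredient is a polyhedral argument showing that a smallest forbidden sign pattern has bounded size, whatever the strategy sets are.

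\section{Preliminaries on subspaces and polytopes}\label{sec:prelim}

Let $E$ be a finite set. We identify a set $S\subseteq E$ with its incidence vector, and we write $\psi(S)=\sum_{r\in S}\psi_r$ for $\psi\in\R^E$. The unit vector of $r\in E$ is $\one_r$, and $wu$ is the coordinatewise product of $w$ and $u$. The \emph{trace} of $S$ on a set $C$ is $S\cap C$.

A nonzero vector of a linear subspace $U\subseteq\R^E$ is \emph{elementary} if its support is inclusionwise minimal among the nonzero vectors of $U$. A vector $\psi$ \emph{conforms} to $z$ if $\psi_rz_r>0$ whenever $\psi_r\neq0$. Every $z\in U$ is a sum of elementary vectors of $U$ conforming to $z$ (Rockafellar~\cite{Ro69}). In particular, if $z_e<0$, one of these vectors satisfies $\psi_e<0$.

The \emph{direction} of a polytope is the linear span of the differences of its points. We use the following standard facts~\cite{Zi95}. The face of a Minkowski sum on which a linear form is minimal is the sum of the corresponding faces of the summands. In a polytope of dimension $d$, the normals of the facets containing a face of dimension $j$ span a space of dimension $d-j$. Every member of a family of sets is a vertex of the convex hull of this family.

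\section{Model}

A \emph{congestion structure} $\Sigma$ consists of a finite set $E$ of \emph{resources}, a finite set $H$ of \emph{commodities}, and a nonempty family $\cS_h$ of subsets of $E$ for each $h\in H$. The members of $\cS_h$ are the \emph{strategies} of $h$. For $p\in\R^E$, we denote by $\cS_h(p)$ the set of strategies $S\in\cS_h$ minimizing $p(S)$. A \emph{price vector} is a vector $p\in\R^E$ with positive entries.

A game on $\Sigma$ is given by \emph{demands} $\mu\in\R_+^H$ and by continuous nondecreasing \emph{cost functions} $c_r:\R_+\to\R_+$ for $r\in E$. A \emph{flow} splits each demand $\mu_h$ into nonnegative amounts $f_{h,S}$, with $S\in\cS_h$. Its \emph{load vector} is $x=\sum_{h,S}f_{h,S}S$, and we put $c(x)=(c_r(x_r))_{r\in E}$. The flow is an \emph{equilibrium} if $f_{h,S}>0$ implies $S\in\cS_h(c(x))$. The \emph{equilibrium cost} of $h$ is then
$$\lambda_h(c,\mu)=\min_{S\in\cS_h}\ \sum_{r\in S}c_r(x_r).$$
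The equilibria are the flows minimizing the convex function $\sum_r\int_0^{x_r}c_r$, see~\cite{Be56}. Hence they exist, and they all have the same vector $c(x)$ and the same equilibrium costs. If the cost functions are strictly increasing, they also have the same load vector, which we denote by $x(c,\mu)$.

The structure $\Sigma$ is \emph{immune to Braess's paradox} if $\lambda_h(\bar c,\mu)\leq\lambda_h(c,\mu)$ for all $h$, all $\mu$, and all cost functions such that $\bar c_r\leq c_r$ for every $r$. It has the \emph{monotonicity property} if $x(c,\bar\mu)\leq x(c,\mu)$ for all strictly increasing cost functions and all demands $\bar\mu\leq\mu$.

\section{Results}\label{sec:results}

A \emph{minor} of $\Sigma$ is obtained by choosing a price vector $p$, a set $H'\subseteq H$ of commodities, and a set $C\subseteq E$ of resources, and by giving to each $h\in H'$ the family
$$\{S\cap C:\ S\in\cS_h(p)\}.$$
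Resources and commodities may then be renamed. In a network, keeping the cheapest strategies plays the role of deleting arcs, and taking traces plays the role of contracting them. The minor is \emph{plain} if, for each $h\in H'$, distinct members of $\cS_h(p)$ have distinct traces on $C$.

We call \emph{obstructions} the following four structures.
$$
\begin{array}{c|l|l|l}
\hline
 & \text{Resources} & \text{Strategies of commodity }g & \text{Strategies of commodity }h\\
\hline
\oF & 1,e & \{1\} & \emptyset,\ \{1,e\}\\
\oT & 1,2,e & \{1,2,e\} & \emptyset,\ \{1,e\},\ \{2,e\}\\
\oW & 1,2,e & \{1\},\ \{2\},\ \{1,2,e\} & \text{(no second commodity)}\\
\oZ & 1,2,3,e & \{1\},\ \{1,2,e\},\ \{1,3,e\},\ \{2,3,e\} & \text{(no second commodity)}\\
\hline
\end{array}
$$
The structure $\oW$ is a minor of Braess's Wheatstone network, and $\oF$ is a minor of Fisk's triangle. In all four structures, with resources $1,\ldots,d,e$, every flow satisfies
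$$x_1+\cdots+x_d-x_e=\mu_g.$$
Thus, if the loads of $1,\ldots,d$ can hardly move, additional users of $g$ push load off $e$. Our main result says that this is the only way in which monotonicity can fail.

\begin{theorem}\label{thm:main}
For every congestion structure $\Sigma$, the following assertions are equivalent.
\begin{itemize}
\item[(i)] $\Sigma$ is immune to Braess's paradox.
\item[(ii)] $\Sigma$ has the monotonicity property.
\item[(iii)] None of $\oF$, $\oT$, $\oW$, $\oZ$ is a minor of $\Sigma$.
\item[(iv)] None of $\oF$, $\oT$, $\oW$, $\oZ$ is a plain minor of $\Sigma$.
\end{itemize}
If they hold, then $\lambda_h(\bar c,\bar\mu)\leq\lambda_h(c,\mu)$ for all $h$ whenever $\bar c\leq c$ and $\bar\mu\leq\mu$. If they fail, then \textup{(i)} and \textup{(ii)} have counterexamples with affine cost functions in which at most two commodities have a positive demand and at most four strategies are used.
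\end{theorem}

The theorem is proved in Section~\ref{sec:proof}. Section~\ref{sec:comb} derives a polynomial test and some classes of immune structures. Section~\ref{sec:disc} shows that none of the four obstructions can be left out, and contains further remarks.

\section{Proof of the characterization}\label{sec:proof}

\subsection{Proof strategy and a sign condition}

For a price vector $p$, let $V_h(p)$ be the direction of $\conv\cS_h(p)$, and let $V(p)=\sum_{h\in H}V_h(p)$. A \emph{relation at $p$} is a vector $\psi\in V(p)^\perp$. In other words, $\psi(S)$ is constant on each family $\cS_h(p)$. The price vector $p$ is \emph{bad} if there is an elementary relation $\psi$ at $p$ such that
\begin{center}
$\psi$ has a negative entry, and $\psi(S)>0$ for some commodity $g$ and some $S\in\cS_g(p)$.
\end{center}

The proof has three steps. Proposition~\ref{prop:good} shows that (i), (ii), and the inequality for simultaneous reductions hold when no price vector is bad. Proposition~\ref{prop:minor} shows that (iv) excludes bad price vectors. Proposition~\ref{prop:counter} shows that each of (i) and (ii) implies (iii), and provides the counterexamples. Since (iii) implies (iv), Theorem~\ref{thm:main} follows.

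We shall often move from a price vector to a nearby one.

\begin{claim}\label{claim:perturb}
Let $p$ be a price vector and let $q\in\R^E$. For small $\eps>0$, the vector $p+\eps q$ is a price vector, and $\cS_h(p+\eps q)$ is the set of minimizers of $q$ in $\cS_h(p)$ for every $h$.
\end{claim}

\begin{proof}
There are finitely many strategies, so those outside $\cS_h(p)$ remain more expensive than those inside.
\end{proof}

In particular, the vertex set of any face of $\conv\cS_h(p)$ is of the form $\cS_h(p')$ for a price vector $p'$.

\subsection{If no price vector is bad, the equilibria are monotone}

Let $V$ be a subspace of $\R^E$, let $w\in\R^E$ have positive entries, and let $S\subseteq E$. There is a unique $u\in S+V$ such that $wu\in V^\perp$, namely the minimizer of $\sum_rw_ru_r^2$ on $S+V$. We call it the \emph{response} to $S$. If the costs have slopes $w_r$, it describes how the loads move when users are added on $S$ and all ties are maintained.

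\begin{lemma}\label{lem:sign}
If $p$ is not bad, $V=V(p)$, and $S\in\cS_g(p)$, then the response to $S$ is nonnegative for every $w$.
\end{lemma}

\begin{proof}
Let $u$ be the response, and suppose that $u_e<0$. The relation $wu$ has the same signs as $u$. There is thus an elementary relation $\psi$ conforming to $u$ with $\psi_e<0$. Since $u-S\in V$, we get $\psi(S)=\psi\cdot u>0$, and $p$ is bad.
\end{proof}

\begin{proposition}\label{prop:good}
Assume that no price vector is bad. Then $\Sigma$ has the monotonicity property, and $\lambda_g(\bar c,\bar\mu)\leq\lambda_g(c,\mu)$ for all $g$ whenever $\bar c\leq c$ and $\bar\mu\leq\mu$.
\end{proposition}

\begin{proof}
Let $x$ be an equilibrium load vector for $(c,\mu)$, and put $\tau=c(x)-\bar c(x)\geq0$. The same flow is an equilibrium for the cost functions $\bar c_r+\tau_r$, with the same equilibrium costs. It is therefore enough to compare the games $(\bar c,\bar\mu)$ and $(\bar c+\tau,\bar\mu+\nu)$ for fixed nonnegative vectors $\tau$ and $\nu$. The monotonicity property concerns the case $\tau=0$.

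When cost functions converge uniformly on bounded intervals, every limit point of their equilibria is an equilibrium of the limit game. The equilibrium costs thus converge, and so do the loads if the limit functions are strictly increasing. Hence we may assume that each $\bar c_r$ is positive, strictly increasing, and piecewise affine with finitely many pieces.

For $t\in[0,1]$, let $x(t)=x(\bar c+t\tau,\bar\mu+t\nu)$, and let $p(t)=\bar c(x(t))+t\tau$, which is a price vector. The pairs $(t,f)$ such that $f$ is an equilibrium at $t$ form a finite union of polytopes. Indeed, the conditions become linear once we fix the affine piece containing each load and the strategies allowed to carry flow. It follows that $x(\cdot)$ is continuous and piecewise affine. We cut $[0,1]$ into finitely many intervals, in the interior of each of which $x(\cdot)$ is affine, each load stays on a piece of slope $w_r>0$, and the families $\cS_h(p(t))$ are constant.

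Fix such an interval. Put $V=V(p(t))$, choose $S_h\in\cS_h(p(t))$ for each $h$, and let $u^h$ be the response to $S_h$. By Lemma~\ref{lem:sign}, $u^h\geq0$. Only cheapest strategies carry flow, and they stay tied, so the derivatives satisfy
$$\dot x\in\sum_h\nu_hu^h+V\qquad\text{and}\qquad\dot p=w\dot x+\tau\in V^\perp .$$
If $\tau=0$, the vector $u'=\dot x-\sum_h\nu_hu^h$ lies in $V$ and $wu'$ lies in $V^\perp$. Hence $u'=0$ and $\dot x\geq0$. For any $\tau\geq0$, the derivative of the equilibrium cost of $g$ is
$$\dot p(S_g)=\dot p\cdot u^g=(wu^g)\cdot\dot x+\tau\cdot u^g=\sum_h\nu_h\,(wu^g)\cdot u^h+\tau\cdot u^g\ \geq\ 0 .$$
Both conclusions follow by integrating over $[0,1]$.
\end{proof}

\subsection{If a price vector is bad, an obstruction is a minor}

\begin{proposition}\label{prop:minor}
If there is a bad price vector, then one of $\oF$, $\oT$, $\oW$, $\oZ$ is a plain minor of $\Sigma$.
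\end{proposition}

The proof occupies this whole subsection. We fix a bad price vector $p$ for which the dimension $d$ of $V=V(p)$ is as small as possible. Until the end of the subsection, a \emph{strategy} of a commodity $h$ means a member of $\cS_h(p)$. We write $V_h=V_h(p)$, $P_h=\conv\cS_h(p)$, and $P=\sum_hP_h$. The direction of $P$ is $V$.

\subsubsection{The shape of a smallest bad price vector}

There are a commodity $g$, a resource $e$, and an elementary relation $\ell$ such that $\ell_e<0$ and $\ell(S)=1$ for every strategy $S$ of $g$. In particular, $\ell$ also has a positive entry. Since $\ell$ is elementary, the coordinates indexed by $\supp\ell\setminus\{e\}$ are linearly independent on $V$. We complete them to a set $Y$ of $d\geq1$ resources such that the restriction map $V\to\R^Y$ is a bijection. Then $e\notin Y$, and
$$\ell=a-b\one_e,\qquad\text{where } \supp a\subseteq Y\text{ and }b>0 .$$
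The choice of $Y$ has two consequences.
\begin{itemize}
\item[(Y1)] Every relation at $p$ with support in $Y\cup\{e\}$ is a multiple of $\ell$.
\item[(Y2)] Two strategies of one commodity with the same trace on $Y$ are equal.
\end{itemize}

Each linear form on $V$ is given by a unique vector with support in $Y$, and we always write facet normals in this way. A face of $P$ is a sum of faces of the polytopes $P_h$. Its \emph{$g$-part} is the set of strategies of $g$ in the corresponding face of $P_g$.

\begin{claim}\label{claim:facet}
We have $a_i>0$ for all $i\in Y$. Moreover, the normal $\varphi$ of any facet of $P$ can be multiplied by a nonzero real number so that $\varphi(S)=1$ on the $g$-part of this facet, and then $0\leq\varphi\leq a$.
\end{claim}

\begin{proof}
By Claim~\ref{claim:perturb}, there is a price vector $p'$ such that $V(p')$ is the direction of the facet and $\cS_g(p')$ is its $g$-part. Since $\dim V(p')=d-1$, the vector $p'$ is not bad. Let $S\in\cS_g(p')$.

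The relations at $p'$ with support in $Y\cup\{e\}$ are the linear combinations of $\ell$ and $\varphi$. Those with support in $Y$ are the multiples of $\varphi$, so $\varphi$ is elementary. Let $i$ be such that $\varphi_i\neq0$. The combinations vanishing at $i$ are the multiples of $\psi=\ell-(a_i/\varphi_i)\varphi$, so $\psi$ is elementary as well. As $\psi_e<0$ and $p'$ is not bad, $\psi(S)\leq0$, that is,
\begin{equation}\label{eq:facet}
(a_i/\varphi_i)\,\varphi(S)\geq1 .
\end{equation}
Hence $\varphi(S)\neq0$, and we scale $\varphi$ so that $\varphi(S)=1$. Now $\varphi\geq0$, again because $p'$ is not bad, and~\eqref{eq:facet} gives $a_i\geq\varphi_i$ whenever $\varphi_i>0$. Finally, the facet normals span $\R^Y$, so each $i\in Y$ is in the support of one of them. Thus $a_i>0$ for all $i\in Y$.
\end{proof}

From now on, facet normals are scaled as in Claim~\ref{claim:facet}.

\begin{claim}\label{claim:lower}
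If $S$ is a strategy of $g$ and $e\notin S$, then $|S\cap Y|=1$.
\end{claim}

\begin{proof}
We have $a(S)=1$, so $S\cap Y\neq\emptyset$. A generic linear form whose only minimizer in $P_g$ is $S$ defines a vertex of $P$ with $g$-part $\{S\}$. The normal $\varphi$ of a facet containing this vertex satisfies $\varphi(S)=1=a(S)$ and $\varphi\leq a$. It therefore coincides with $a$ on $S\cap Y$. Such vectors span a space of dimension at most $d-|S\cap Y|+1$, whereas the normals at a vertex span $\R^Y$.
\end{proof}

Since $\ell$ is elementary and has at least two nonzero entries, $\one_e$ is not a relation. There is thus a commodity $h$, possibly equal to $g$, which has both a strategy containing $e$ and a strategy avoiding $e$. The next claim allows us to forget all commodities other than $g$ and $h$.

\begin{claim}\label{claim:full}
We have $V_h=V$.
\end{claim}

\begin{proof}
Suppose that $\dim V_h<d$. As $\ell\in V_h^\perp$, there is an elementary vector $\psi$ of $V_h^\perp$ conforming to $\ell$ with $\psi_e<0$. By the choice of $h$, the vector $\one_e$ is not in $V_h^\perp$, so $\psi$ has a nonzero entry in $Y$, and this entry is positive. Both $\psi$ and $-\psi$ have therefore a negative entry.

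Assume that $\psi(S)\neq0$ for a strategy $S$ of some commodity $h'$. Replacing $\psi$ by $-\psi$ if necessary, we have $\psi(S)>0$. Choose $q\in V_h^\perp$ close to $-\psi$ and generic, in the sense that $q$ is not orthogonal to any difference of two strategies that lies outside $V_h$. Let $p'=p+\eps q$ be as in Claim~\ref{claim:perturb}. Then $\cS_h(p')=\cS_h(p)$ and $V(p')=V_h$. Moreover, the members of $\cS_{h'}(p')$ maximize $\psi$ in $\cS_{h'}(p)$, so $\psi$ is positive on them. Thus $p'$ is bad, against the minimality of $d$.

Hence $\psi$ vanishes on all strategies of all commodities. It is then a relation at $p$, and a nonzero multiple of $\ell$ by (Y1). This is impossible, since $\ell$ equals $1$ on the strategies of $g$.
\end{proof}

By Claim~\ref{claim:full}, a linear form that is minimal on a facet of $P_h$ is minimal on a facet of $P$. Claim~\ref{claim:facet} therefore applies to the facet normals of $P_h$. Let $\kappa$ be the common value of $\ell$ on the strategies of $h$. One of them avoids $e$ and $a\geq 0$, so $\kappa\geq0$.

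\subsubsection{If $\kappa=0$}

Here $h\neq g$. A strategy of $h$ avoiding $e$ has an empty trace on $Y$, and it is unique by (Y2). All other strategies $S$ of $h$ contain $e$ and satisfy $a(S)=b$. We view $P_h$ as a full-dimensional polytope in $\R^Y$, having the origin as a vertex.

Let $\varphi\geq0$ be the normal of a facet of $P_h$ containing the origin. The vertices of this facet are nonnegative and orthogonal to $\varphi$, so they vanish on $\supp\varphi$. They span a space of dimension $d-1$, hence $\varphi$ is a positive multiple of some $\one_i$. The normals at the origin span $\R^Y$, so every $i\in Y$ arises in this way. We draw two conclusions.

First, the cone generated by $P_h$ is $\R_+^Y$. For each $i\in Y$, the commodity $h$ has thus a strategy with trace $\{i\}$ on $Y$, and $a_i=b$. It follows that the traces of the strategies of $h$ on $Y\cup\{e\}$ are exactly $\emptyset$ and the sets $\{i,e\}$ for $i\in Y$.

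Second, for each $i\in Y$, the face of $P$ minimizing the $i$th coordinate is a facet. By Claim~\ref{claim:facet}, the $i$th coordinate is nonzero on its $g$-part. Hence all strategies of $g$ contain $i$. By (Y2), $g$ has a single strategy $S$, and $S\supseteq Y$.

If $e\notin S$, then $d=1$ by Claim~\ref{claim:lower}, and the traces on $Y\cup\{e\}$ show that $\oF$ is a plain minor. If $e\in S$, then $1=\ell(S)=(d-1)b$, so $d\geq2$. Take distinct $i,j\in Y$ and slightly raise the prices on $Y\setminus\{i,j\}$. The traces on $\{i,j,e\}$ then show that $\oT$ is a plain minor.

\subsubsection{If $\kappa>0$}

We replace $g$ by $h$ and $\ell$ by $\ell/\kappa$, so that Claims~\ref{claim:facet} and~\ref{claim:lower} apply to this commodity, and $V_g=V$. We name the strategies of $g$ by their traces on $Y$, as (Y2) permits. A strategy is \emph{lower} if it avoids $e$, and \emph{upper} otherwise. Both kinds exist. By Claim~\ref{claim:lower}, the lower strategies are the singletons $\{i\}$, where $i$ ranges over a nonempty set $I\subseteq Y$ on which $a_i=1$. The upper strategies $X$ satisfy $a(X)=1+b$, so none of them contains another.

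\begin{claim}\label{claim:pair}
If an upper strategy $X$ contains some $i\in I$, then $|X|=2$.
\end{claim}

\begin{proof}
We have $|X|\geq2$ because $a(X)>a_i$. The only strategies containing $i$ and contained in $X$ are $\{i\}$ and $X$, so they form an edge of $P_g$. The normal $\varphi$ of a facet containing this edge satisfies $\varphi_i=\varphi(X)=1$ and $\varphi\geq0$, hence vanishes on $X\setminus\{i\}$. These normals span a space of dimension $d-1$, so $|X\setminus\{i\}|\leq1$.
\end{proof}

Assume for a contradiction that neither $\oW$ nor $\oZ$ is a plain minor. By Claim~\ref{claim:perturb}, no face of $P_g$ can then have three vertices whose traces on three resources form $\oW$, and no other vertex. The same holds for $\oZ$, with four vertices and four resources.

Let $J$ be the set of all $j\in Y$ such that $\{i,j\}$ is an upper strategy for some $i\in I\setminus\{j\}$. If such a $j$ were in $I$, the strategies contained in $\{i,j\}$ would form a face with vertices $\{i\}$, $\{j\}$, $\{i,j\}$, giving $\oW$ on the resources $i,j,e$. Hence $I\cap J=\emptyset$, and each strategy contains at most one element of $I$.

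If $J$ were empty, each strategy of $g$ would use exactly one resource of $I\cup\{e\}$. Since $V_g=V$, the incidence vector of $I\cup\{e\}$ would be a relation. It is not a multiple of $\ell$, which contradicts (Y1). Hence $J\neq\emptyset$.

\begin{claim}\label{claim:one}
Every upper strategy $X$ contains exactly one element of $J$.
\end{claim}

\begin{proof}
If $X$ meets $I$, this follows from Claim~\ref{claim:pair}. Assume that $X\cap I=\emptyset$.

Suppose first that $X\cap J=\emptyset$. Take an upper strategy $\{i,j\}$ with $i\in I$ and $j\in J$. The strategies contained in $X\cup\{i,j\}$ form a face. They are $\{i\}$, $\{i,j\}$, $X$, and possibly some upper strategies containing $j$ but not $i$. The linear form $\one_j-\one_i-\one_e$ equals $-1$ on the first three, and $0$ on the others. The first three form therefore a face. Their traces on the resources $i,e,j$ are $\{i\}$, $\{i,e,j\}$, and $\{e\}$, which is $\oW$.

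Suppose now that $X$ contains two distinct elements $j$ and $k$ of $J$. There are two cases.

In the first case, some $i\in I$ is such that $\{i,j\}$ and $\{i,k\}$ are both strategies. The strategies contained in $X\cup\{i\}$ form a face. They are $\{i\}$, some pairs $\{i,j'\}$, and $X$. They are affinely independent, since $X$ is the only one avoiding $i$. The face is thus a simplex, and $\{i\}$, $\{i,j\}$, $\{i,k\}$, $X$ form a face too. Their traces on the resources $i,j,k,e$ are $\{i\}$, $\{i,j,e\}$, $\{i,k,e\}$, and $\{j,k,e\}$, which is $\oZ$.

In the second case, there are distinct $i,i'\in I$ such that $\{i,j\}$ and $\{i',k\}$ are strategies, while $\{i,k\}$ and $\{i',j\}$ are not. Consider the strategies contained in $\{i,i',j,k\}$ that have the largest possible number of elements in $I$, namely one. They form a face, and they are $\{i\}$, $\{i'\}$, $\{i,j\}$, $\{i',k\}$. This face is a simplex, so $\{i\}$, $\{i,j\}$, $\{i',k\}$ form a face. Their traces on the resources $i,e,j$ are $\{i\}$, $\{i,e,j\}$, and $\{e\}$, which is $\oW$.

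Each of these situations contradicts our assumption.
\end{proof}

The lower strategies avoid $J$. By Claim~\ref{claim:one}, the nonzero vector $\sum_{j\in J}\one_j-\one_e$ vanishes therefore on all strategies of $g$. Since $V_g=V$, it is a relation, and by (Y1) it is a multiple of $\ell$. But $\ell$ equals $1$ on the strategies of $g$. This contradiction completes the proof of Proposition~\ref{prop:minor}.\qed

\subsection{If an obstruction is a minor, a counterexample exists}

\begin{proposition}\label{prop:counter}
If one of $\oF$, $\oT$, $\oW$, $\oZ$ is a minor of $\Sigma$, then $\Sigma$ is not immune to Braess's paradox and does not have the monotonicity property. The counterexamples have affine cost functions with positive coefficients. If the minor is plain, they use at most four strategies, belonging to at most two commodities.
\end{proposition}

\begin{proof}
Let the minor be given by $p$, $H'$, and $C=Y\cup\{e\}$, where $Y=\{1,\ldots,d\}$ and the names are those of the table in Section~\ref{sec:results}. Put $V'=\sum_{h\in H'}V_h(p)$, and fix $S\in\cS_g(p)$. We read two facts from the table. First, every $u\in S+V'$ satisfies
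\begin{equation}\label{eq:push}
u_e=\sum_{i\in Y}u_i-1 .
\end{equation}
Second, the restriction map $V'\to\R^Y$ is onto, so some $u^0\in S+V'$ vanishes on $Y$.

\emph{Definition of the game.} The commodities of $H'$ have demand $1$, and the others have demand $0$. Each $h\in H'$ splits its demand equally among the members of $\cS_h(p)$. Let $x^0$ be the load vector of this flow. For $\gamma,\eta>0$, we set
$$c_r(t)=p_r+w_r(t-x^0_r),\qquad w_r=\begin{cases}\gamma&\text{if }r\in Y,\\ \gamma\eta&\text{otherwise.}\end{cases}$$
We take $\gamma$ small enough, depending on $\eta$, for the constant terms to be positive. Since $c(x^0)=p$, the flow is an equilibrium. For the commodities of $H'$, every cheapest strategy carries a positive flow, and every other strategy is strictly more expensive. Consequently, after a small change of the data, any nearby flow on the same strategies that keeps them tied is an equilibrium.

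Let $u$ be the response to $S$ for the subspace $V'$ and the slopes $w$. Comparing $u$ with $u^0$ gives $\sum_{i\in Y}u_i^2\leq\eta\sum_r(u^0_r)^2$. We choose $\eta$ so small that $u_e<0$, which is possible by~\eqref{eq:push}.

\emph{Raising a demand.} We add a small $\eps>0$ to the demand of $g$. Since $u\in S+V'$, the vector $x^0+\eps u$ is the load vector of a nearby flow on the same strategies. The costs change by $\eps wu$, which is orthogonal to $V'$. This flow is thus an equilibrium, and the load of $e$ has decreased.

\emph{Raising a cost.} We keep the original demands and add a small constant $\eps>0$ to $c_e$. Let $u'$ minimize $\frac12\sum_rw_r(u'_r)^2+u'_e$ on $V'$, so that $wu'+\one_e$ is orthogonal to $V'$. Then $x^0+\eps u'$ is the new equilibrium load vector. The equilibrium cost of $g$ changes by
$$\eps\,(wu'+\one_e)\cdot S=\eps\,(wu'+\one_e)\cdot u=\eps\,(u'\cdot wu+u_e)=\eps u_e<0 .$$
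Removing the constant lowers a cost function and raises the equilibrium cost of $g$.
\end{proof}

\section{When no obstruction is a minor}\label{sec:comb}

\subsection{Two corollaries}

An obstruction has at most two commodities. Theorem~\ref{thm:main} has therefore the following consequence.

\begin{corollary}
A congestion structure is immune to Braess's paradox if and only if all its restrictions to one or two commodities are immune.
\end{corollary}

\begin{corollary}\label{cor:classes}
The following structures are immune to Braess's paradox and have the monotonicity property:
\begin{itemize}
\item[(a)] those in which each $\cS_h$ is the set of bases of a matroid;
\item[(b)] those with one commodity in which each strategy has at most two resources.
\end{itemize}
\end{corollary}

\begin{proof}
In a plain minor equal to an obstruction, each $\conv\cS_h(p)$ is a simplex. One of these simplices has two vertices $S$ and $S'$ with $|S\setminus S'|\geq2$, and they are adjacent in $\conv\cS_h$. Adjacent vertices of the base polytope of a matroid differ by a single exchange, which proves (a). For (b), note that $\oF$ and $\oT$ have two commodities, while $\oW$ and $\oZ$ have a strategy with three resources.
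\end{proof}

Case (a) is due to Fujishige et al.~\cite{FGHPZ17}. Case (b) shows that matroids and series-parallel compositions do not account for all immune structures. For example, the family $\{\{1,2\},\{2,3\},\{3,4\}\}$ is not a matroid, and it is neither a product nor a union of families on disjoint sets of resources.

\subsection{How to decide immunity in polynomial time}

\begin{proposition}
Given the lists of strategies, one can decide in polynomial time whether a congestion structure is immune to Braess's paradox.
\end{proposition}

\begin{proof}
We test assertion (iv) of Theorem~\ref{thm:main}. We enumerate all choices of at most two commodities, of at most four of their strategies, and of at most four resources, and we keep those whose traces form an obstruction. For each of them, it remains to decide whether the chosen strategies are exactly the cheapest ones of their commodities for some price vector. After scaling, this amounts to finding $p$ with all entries at least $1$ such that, within each chosen commodity, the chosen strategies have the same price and every other strategy costs at least one unit more. This is a linear program of polynomial size.
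\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{The four obstructions are all needed}

We complete the obstructions with additional resources $z$ and $z'$.
$$
\begin{array}{c|l|l}
\hline
 & \text{Strategies of }g & \text{Strategies of }h\\
\hline
\oF^* & \{1\} & \{z\},\ \{1,e\}\\
\oT^* & \{1,2,e\} & \{z\},\ \{1,e\},\ \{2,e\}\\
\oW^* & \{1,z\},\ \{2,z'\},\ \{1,2,e\} & \\
\oZ^* & \{1,z\},\ \{1,2,e\},\ \{1,3,e\},\ \{2,3,e\} & \\
\hline
\end{array}
$$
With price $2$ on $z$ and $z'$ and price $1$ elsewhere, all strategies are cheapest, so each of these structures has the corresponding obstruction as a minor.

None of them has another obstruction as a minor. For $\oF^*$ and $\oW^*$, it suffices to count commodities and strategies. In $\oT^*$, the strategies of $h$ are too small for $\oW$ or $\oZ$, and $\oF$ does not occur because the strategy of $g$ contains both $\{1,e\}$ and $\{2,e\}$. In $\oZ^*$, an occurrence of $\oW$ would need a strategy with three resources meeting two other strategies in a single resource each. This is impossible, since the strategies with three resources pairwise share two of them.

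Here are explicit paradoxes for the two less familiar structures. In both, the numbered resources have cost $c_i(t)=t$, and the costs of $z$ and $e$ are constant.

In $\oT^*$, let $c_z=4$, $\mu_g=1$, and $\mu_h=4$. If $c_e=2$, the equilibrium flows of $h$ are $2,1,1$ in the order of the table, and $g$ pays $6$. If $c_e=1$, they are $0,2,2$, and $g$ pays $7$. The users of $g$ are thus harmed by the improvement of a resource that all of them use.

In $\oZ^*$, let $c_z=7$ and $\mu_g=9$. If $c_e=2$, the equilibrium flows are $3,1,1,4$, and every user pays $12$. If $c_e=1$, they are $0,3,3,3$, and every user pays $13$.

\subsection{When the cost functions are not strictly increasing}

The equilibrium loads need not be unique in this case, and Cominetti, Dose, and Scarsini~\cite{CDS24} ask for a selection of equilibria whose loads are nondecreasing in the demands. Such a selection exists for all cost functions if and only if the assertions of Theorem~\ref{thm:main} hold. Necessity is Proposition~\ref{prop:counter}. For sufficiency, we use their regularization. As $\eps$ tends to $0$, the load vectors for the costs $c_r(t)+\eps t$ converge to the equilibrium load vector of least Euclidean norm, which inherits their monotonicity.

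\subsection{What the theorem does not cover}

As in~\cite{FGHPZ17}, the paradox studied here is a rise in the cost of some commodity after cost functions are lowered. With several commodities, one may instead only allow resources to be added, or require that the total cost rise. These variants define weaker notions of immunity, for which Theorem~\ref{thm:main} only gives a sufficient condition. The test of Section~\ref{sec:comb} is polynomial in the number of strategies, and does not replace the algorithms of~\cite{CGS19,FGS26} when the strategies are all the paths of a network. Finally, the proofs assume that all users share the same cost functions. We do not know the corresponding characterization for user-specific costs.

\end{document}
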